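\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in\refstepcounter{mysec}%
  \noindent{\large\bf \S\themysec.\ {#1}}\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title{On Tur\'an's problem for spectral convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subseteq\RR^d$ be a convex domain, symmetric about the origin,
for which $L^2(\Omega)$ has an orthogonal basis of exponentials.
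Kolountzakis and R\'ev\'esz proved that $\int f\le 2^{-d}\Abs{\Omega}f(0)$
for every positive definite function $f$ supported in $\Omega$; that is,
$\Omega$ is a {\em Tur\'an domain}. We derive this in a few lines from one
application of Parseval's identity, to two translates of a small copy of
$\Omega$. The proof uses no distributions, densities or tilings.

The same computation also gives Kolountzakis' theorem that a spectral convex
domain has a center of symmetry.
\end{abstract}

\mysection{Tur\'an's extremal problem}

\noindent
The problem below usually carries the name of Tur\'an, although it was already
considered by Siegel \cite{siegel}.
\begin{quotation}
\noindent
({\bf Tur\'an}) A positive definite function $f$ with $f(0)=1$ is supported in
a given convex domain $\Omega=-\Omega$ of $\RR^d$. How large can $\int f$ be?
\end{quotation}
Its history is told in \cite{revesz}, and recent work can be found in
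\cite{broucke,duals}.

By a {\em convex domain} we mean a nonempty, bounded, open convex set. A
function is {\em supported in} $\Omega$ if it vanishes outside
$\overline\Omega$. Since $\partial\Omega$ has measure zero, it plays no role in
any integral below. We write $\Abs{\Omega}$ for the volume of $\Omega$,
$\chi_\Omega$ for its indicator function, and
$$
\ft{f}(\xi)=\int_{\RR^d} f(x)\,e^{-2\pi i\inner{\xi}{x}}\,dx .
$$
A continuous integrable function is {\em positive definite} if its Fourier
transform is nonnegative. It is standard (see \cite[\S1.4]{rudin}) that such a
function is bounded by its value at the origin. Thus
\begin{equation}\label{pd}
\ft{f}\ge 0 \quad\mbox{and}\quad \Abs{f}\le f(0).
\end{equation}
We shall use only \eqref{pd}, and never the continuity of $f$.

\begin{dfn}{\rm (Tur\'an domains)}\\
We call the convex domain $\Omega=-\Omega$ a {\em Tur\'an domain} if every
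positive definite function $f$ supported in $\Omega$ satisfies
\begin{equation}\label{turan}
\int f\le 2^{-d}\Abs{\Omega}f(0).
\end{equation}
\end{dfn}
This is the same as saying that Tur\'an's problem is solved by
\begin{equation}\label{half}
f_\Omega=\Abs{\tfrac12\Omega}^{-1}\chi_{\frac12\Omega}*\chi_{\frac12\Omega},
\end{equation}
for $f_\Omega$ is positive definite, is supported in $\Omega$, and has
$f_\Omega(0)=1$ and $\int f_\Omega=2^{-d}\Abs{\Omega}$.

Gorbachev \cite{ball} proved \eqref{turan} for the ball, and Arestov and
Berdysheva \cite{polytopes} for polytopes which tile space along a lattice.
Kolountzakis and R\'ev\'esz \cite{kr} proved it for the domains described in
the next section.

\mysection{Spectral domains}

\begin{dfn}{\rm (Spectra)}\\
A set $\Lambda\subseteq\RR^d$ is a {\em spectrum} of the bounded open set
$\Omega$ if the functions $e^{2\pi i\inner{\lambda}{x}}$, $\lambda\in\Lambda$,
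form an orthogonal basis of $L^2(\Omega)$. If $\Omega$ has a spectrum it is
called {\em spectral}.
\end{dfn}
Multiplication by an exponential is unitary on $L^2(\Omega)$, so a translate of
a spectrum is a spectrum, and we may always assume that $0\in\Lambda$. Each
exponential has squared norm $\Abs{\Omega}$, so Parseval's identity reads
\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}\ft{u}(\lambda)\,\overline{\ft{v}(\lambda)}
=\Abs{\Omega}\int u\,\overline{v}
\qquad (u,v\in L^2(\RR^d)\mbox{ vanishing outside }\Omega).
\end{equation}

The basic examples come from tilings. We say that $\Omega$ {\em tiles} with the
set $L$ if the translates $\Omega+l$, $l\in L$, partition $\RR^d$ up to measure
zero.

\begin{othm}\label{th:fuglede}{\rm ({\bf Fuglede \cite{fuglede}})}
If a bounded open set tiles with a lattice $L$, then the dual lattice
$\{\xi:\ \inner{\xi}{l}\in\ZZ \mbox{ for all } l\in L\}$ is a spectrum of it.
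\end{othm}

\mysection{From Parseval's identity to Tur\'an's bound}

\noindent
Our purpose is to give a short proof of the main result of \cite{kr}.

\begin{theorem}\label{th:main}{\rm ({\bf Kolountzakis and R\'ev\'esz \cite{kr}})}
Every spectral convex domain $\Omega=-\Omega$ in $\RR^d$ is a Tur\'an domain.
\end{theorem}

\begin{corollary}\label{cor:tiles}
Every convex domain $\Omega=-\Omega$ which tiles by translation is a Tur\'an
domain.
\end{corollary}

\noindent{\em Proof of Corollary \ref{cor:tiles}.}
The deduction is that of \cite{kr}, and rests on the following result.

\begin{othm}\label{th:venkov}
{\rm ({\bf Venkov \cite{venkov}, McMullen \cite{mcmullen}})}
A convex domain which tiles with some set also tiles with a lattice.
\end{othm}
By Theorems \ref{th:venkov} and \ref{th:fuglede} the domain $\Omega$ is
spectral, and Theorem \ref{th:main} applies.
\Qed

We know of three earlier routes to Theorem \ref{th:main}. The proof in
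\cite{kr} (see also \cite{groups}) works with the tempered distribution
$\ft{\delta_\Lambda}$, where
$\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. It needs one lemma to
pass from a tiling by a function to a gap in the support of
$\ft{\delta_\Lambda}$, a second to pass back, and a third to identify the mass
at the origin with the density of $\Lambda$. Alternatively, one can take the
autocorrelation measure of $\Lambda$, constructed as a vague limit by Lev and
Matolcsi \cite[Theorem 3.1]{lev}, and insert its Fourier transform in the weak
duality theorem of Kolountzakis, Lev and Matolcsi \cite[\S4]{duals}. Finally,
one can quote the deep theorem that spectral convex domains are lattice tiles
\cite{lev}, and then apply \cite{polytopes}.

The proof below uses none of these results, nor Theorems \ref{th:fuglede} and
\ref{th:venkov}. It needs only \eqref{pd} and \eqref{parseval}.

\medskip
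\noindent{\em Proof of Theorem \ref{th:main}.}
Let $\Lambda$ be a spectrum of $\Omega$ containing $0$. Fix $0<r<1$ and let
$\varphi$ be the indicator function of $(1-r)\Omega$ divided by the volume of
this set. Thus $\varphi$ is even and nonnegative, and
$\ft{\varphi}(0)=\int\varphi=1$.

If $x\in\Omega$ then $(1-r)\Omega\pm rx\subseteq\Omega$, by symmetry and
convexity. So we may take $u(y)=\varphi(y-rx)$ and $v(y)=\varphi(y+rx)$ in
\eqref{parseval}, which gives
\begin{equation}\label{key}
\sum_{\lambda\in\Lambda}\Abs{\ft{\varphi}(\lambda)}^2
e^{-2\pi i\inner{2r\lambda}{x}}
=\Abs{\Omega}\,(\varphi*\varphi)(2rx)\qquad(x\in\Omega).
\end{equation}
The case $x=0$ shows that the coefficients are summable, so the series
converges uniformly.

Let $f$ be positive definite and supported in $\Omega$. Multiply \eqref{key} by
$f(x)$ and integrate over $\Omega$. By \eqref{pd},
\begin{equation}\label{chain}
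\int f\;\le\;\sum_{\lambda\in\Lambda}\Abs{\ft{\varphi}(\lambda)}^2\ft{f}(2r\lambda)
\;=\;\Abs{\Omega}\int f(x)\,(\varphi*\varphi)(2rx)\,dx
\;\le\;\frac{\Abs{\Omega}}{(2r)^d}\,f(0).
\end{equation}
The first inequality keeps only the term $\lambda=0$ of a sum of nonnegative
terms. The second holds because $\Abs{f}\le f(0)$ and $\varphi*\varphi$ is
nonnegative with integral $1$. Letting $r\to1$ we obtain \eqref{turan}.
\Qed

\noindent{\em Remark.}
Several ingredients have precedents. Summing $\ft{f}$ over a set of frequencies
and discarding all terms but one is the classical Poisson summation argument,
which goes back to Siegel \cite{siegel}. A slight dilation is also used in
\cite{kr}. Testing a frame of exponentials on translates of a function is a
familiar device, see for instance \cite{dutkay,gabardo}. Identity \eqref{key}
is a smoothed form of the fact, due to Kolountzakis \cite{nonsym} and central
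to \cite{kr}, that $\ft{\delta_\Lambda}=\Abs{\Omega}\delta_0$ in $2\Omega$.
The simplification consists in reading this smoothed form directly from
Parseval's identity. It then comes with the correct constant, and as an
equality between continuous functions which can be integrated against $f$ at
once.

\mysection{Another proof that spectral convex domains are symmetric}

\noindent
In \cite{kr} the symmetry assumption is removed from Theorem \ref{th:main} by
quoting the theorem of Kolountzakis \cite{nonsym} that a spectral convex domain
has a center of symmetry. This too follows from the computation above. The last
step, as in \cite{nonsym}, is the following case of the Brunn--Minkowski
theorem (see \cite[\S7.1]{schneider}).

\begin{othm}\label{th:bm}{\rm ({\bf Brunn--Minkowski})}
Every convex domain $H\subseteq\RR^d$ satisfies $\Abs{H-H}\ge 2^d\Abs{H}$, with
equality only if $H$ has a center of symmetry.
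\end{othm}

Let $H$ be a convex domain with spectrum $\Lambda\ni0$. Fix $0<r<1$ and let
$\varphi$ be the indicator function of $(1-r)H$ divided by the volume of this
set. Given $x\in H-H$, write $x=a-b$ with $a,b\in H$. By convexity
$\varphi(y-ra)$ and $\varphi(y-rb)$ vanish for $y\notin H$, and
\eqref{parseval}, applied on $H$ to these two functions, gives
$$
\sum_{\lambda\in\Lambda}\Abs{\ft{\varphi}(\lambda)}^2
e^{-2\pi i\inner{r\lambda}{x}}
=\Abs{H}\int\varphi(z-rx)\,\varphi(z)\,dz\qquad(x\in H-H).
$$
As a function of $x\in\RR^d$ the right hand side is nonnegative and has
integral $r^{-d}\Abs{H}$. Arguing as in \eqref{chain} and letting $r\to1$, we
get $\int f\le\Abs{H}f(0)$ for every positive definite $f$ supported in $H-H$.

Now $H-H$ is a convex domain symmetric about $0$, so we may take for $f$ the
function $f_{H-H}$ of \eqref{half}. This yields $2^{-d}\Abs{H-H}\le\Abs{H}$,
and $H$ has a center of symmetry by Theorem \ref{th:bm}.
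\Qed

Translating a domain does not change its spectra. Hence every spectral convex
domain, once centered at the origin, is a Tur\'an domain.

\renewcommand{\refname}{\large Bibliography}
\end{document}
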